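# A Short Proof that Quasi-stable Coloring Approximates Linear Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear program can be compressed by coloring its rows and columns and merging those of the same color. Kayali and Suciu proved that, if the program is well behaved and the coloring is $q$-stable for small $q$, then the optimal value changes by $O(q)$. Their proof rests on a Lipschitz estimate for the optimal value. We give a shorter proof, which uses one averaging inequality and LP duality, and yields explicit constants. We move an optimal primal and dual solution slightly into the interior and merge their coordinates by color, and the two resulting vectors enclose the reduced optimum. We also observe that, if explicit constants are not wanted, then the theorem has a proof of a few lines that does not use duality.

## 1 Introduction

Color refinement is a standard way to shrink a linear program (LP). One partitions the rows and the columns into colors so that every block has constant row sums and constant column sums. Such a coloring is called *stable*. Each color is then replaced by a single constraint or a single variable. For example, in the LP that maximizes $x_1+x_2$ subject to $x_1+x_2\le 1$ and $x\geq 0$, the two variables can be merged. Mladenov et al. [3] and Grohe et al. [1] showed that this reduction preserves the optimal value. It has recently been extended to convex programs [10] and to mixed-integer programs [8].

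However, changing one coefficient in our example from $1$ to $1.001$ is enough to prevent the merge. Kayali and Suciu [2] addressed this with *$q$-stable* colorings, in which the sums may differ by up to $q$. They study several applications, and their main approximation theorem concerns LPs: for small $q$, the reduced optimum is within $q\Delta$ of the true one, where $\Delta$ depends only on the LP. They first show, by a vertex argument and a compactness argument, that the optimal value is locally Lipschitz in the right-hand side and the objective. They then transport solutions in both directions between the two LPs, and apply the Lipschitz estimate to each LP. We know of no other published proof.

In this paper we prove that theorem without a Lipschitz estimate. Merging coordinates disturbs each constraint by an amount proportional to $q$, so a solution with that much slack remains feasible. The hypothesis of the theorem supplies the slack, for both the LP and its dual. All solutions travel in one direction, from the original LP to the reduced one.

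Our contributions are the following:

- We give a short proof of the theorem, with explicit constants; Sec. 3.1.
- We show that, on a family of non-stable colorings, the resulting bound is tight up to a constant factor; Sec. 3.2.
- We show that the theorem, as stated, even holds with $\Delta=0$ and for every LP, at the price of a threshold on $q$ that admits only stable colorings; Sec. 3.3.

## 2 Background on Quasi-stable Coloring

Fix $A\in\mathbb R^{m\times n}$, $b\in\mathbb R^m$ and $c\in\mathbb R^n$, and let

$$
\mathrm{OPT}(A,b,c)=\sup\{c^Tx \mid Ax\le b,\ x\ge 0\}.
$$

Following [2], the LP is *well behaved* if $\mathrm{OPT}(A,b',c')$ is finite for all $(b',c')$ in a neighborhood of $(b,c)$. We write $\|\cdot\|$ for the $\ell_1$-norm and $\mathbf 1$ for the all-ones vector. A set used as an index denotes a sum: for example, $x(Q)=\sum_{j\in Q}x_j$ and $A(P,j)=\sum_{i\in P}A_{ij}$.

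A *coloring* partitions the rows into nonempty sets $P_1,\dots,P_k$ and the columns into nonempty sets $Q_1,\dots,Q_\ell$. For $q\ge0$, it is *$q$-stable* if, for all $r,s$, all $i,i'\in P_r$ and all $j,j'\in Q_s$:

$$
|A(P_r,j)-A(P_r,j')|\le q,\qquad |c_j-c_{j'}|\le q, \tag{1}
$$

$$
|A(i,Q_s)-A(i',Q_s)|\le q,\qquad |b_i-b_{i'}|\le q. \tag{2}
$$

This is the definition of [2], where $b$ and $c^T$ are appended to $A$ as a column and a row with colors of their own. A $0$-stable coloring is *stable*. The *reduced LP* is given by

$$
\hat A_{rs}=\frac{A(P_r,Q_s)}{\sqrt{|P_r|\,|Q_s|}},\qquad
\hat b_r=\frac{b(P_r)}{\sqrt{|P_r|}},\qquad
\hat c_s=\frac{c(Q_s)}{\sqrt{|Q_s|}}.
$$

We abbreviate $\mathrm{OPT}=\mathrm{OPT}(A,b,c)$ and $\widehat{\mathrm{OPT}}=\mathrm{OPT}(\hat A,\hat b,\hat c)$.

The only outside result we use is LP duality [7, Sec. 7.4]. Call $(x,y)$ a *feasible pair* if $x,y\ge0$, $Ax\le b$ and $A^Ty\ge c$. *Weak duality* says that every feasible pair satisfies $c^Tx\le\mathrm{OPT}\le b^Ty$. *Strong duality* says that, if $\mathrm{OPT}$ is finite, then some feasible pair satisfies $c^Tx=b^Ty=\mathrm{OPT}$.

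## 3 Linear Optimization

Our goal is the following result.

**Theorem 1** (Kayali and Suciu [2, Sec. 4.1]). *If the LP given by $A,b,c$ is well behaved, then there are constants $q_0>0$ and $\Delta$, depending only on $A,b,c$, such that every $q$-stable coloring with $q\le q_0$ satisfies*

$$
|\mathrm{OPT}-\widehat{\mathrm{OPT}}|\le q\Delta .
$$

### 3.1 The Proof

We first show that a solution with enough slack bounds the reduced optimum.

**Lemma 2.** *For any $q$-stable coloring:*

*(a) If $x\ge0$ and $Ax\le b-q\|x\|\mathbf 1$, then $\widehat{\mathrm{OPT}}\ge c^Tx-q\|x\|$.*

*(b) If $y\ge0$ and $A^Ty\ge c+q\|y\|\mathbf 1$, then $\widehat{\mathrm{OPT}}\le b^Ty+q\|y\|$.*

*Proof.* (a) Set $\hat x_s=x(Q_s)/\sqrt{|Q_s|}\ge 0$. The number $A(P_r,Q_s)/|Q_s|$ is the mean of $A(P_r,j)$ over $j\in Q_s$, so by (1) it is within $q$ of each of these values. Hence

$$
\sqrt{|P_r|}\,(\hat A\hat x)_r
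=\sum_s\sum_{j\in Q_s}\frac{A(P_r,Q_s)}{|Q_s|}\,x_j
\le\sum_{i\in P_r}(Ax)_i+q\|x\|
\le b(P_r),
$$

that is, $\hat A\hat x\le\hat b$. In the same way,

$$
\hat c^T\hat x=\sum_s\sum_{j\in Q_s}\frac{c(Q_s)}{|Q_s|}\,x_j\ge c^Tx-q\|x\|.
$$

(b) Apply the same computation to $y$ and the LP $(-A^T,-c,-b)$, using (2) in place of (1). It gives $\hat y\ge0$ with $\hat A^T\hat y\ge\hat c$ and $\hat b^T\hat y\le b^Ty+q\|y\|$. Every feasible solution $z$ of the reduced LP then satisfies $\hat c^Tz\le\hat y^T\hat Az\le\hat b^T\hat y$. ∎

*Proof of Theorem 1.* Let $(x^*,y^*)$ be a feasible pair with $c^Tx^*=b^Ty^*=\mathrm{OPT}$. Since the LP is well behaved, $\mathrm{OPT}(A,b-\varepsilon\mathbf 1,c+\varepsilon\mathbf 1)$ is finite for some $\varepsilon>0$. By strong duality, there are $x^\circ,y^\circ\ge0$ with

$$
Ax^\circ\le b-\varepsilon\mathbf 1,\qquad A^Ty^\circ\ge c+\varepsilon\mathbf 1. \tag{3}
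$$

Let $R>0$ be an upper bound on the norms of these four vectors, and put

$$
g=b^Ty^\circ-c^Tx^\circ,\qquad q_0=\frac{\varepsilon}{R},\qquad \Delta=R\Big(1+\frac g\varepsilon\Big). \tag{4}
$$

None of these choices involves a coloring.

Given a $q$-stable coloring with $q\le q_0$, let $t=qR/\varepsilon\in[0,1]$ and

$$
x=(1-t)x^*+tx^\circ,\qquad y=(1-t)y^*+ty^\circ .
$$

These vectors are non-negative, have norm at most $R$, and satisfy $Ax\le b-qR\mathbf 1$ and $A^Ty\ge c+qR\mathbf 1$. Weak duality gives $c^Tx^\circ\le\mathrm{OPT}\le b^Ty^\circ$, so both $c^Tx$ and $b^Ty$ are within $tg$ of $\mathrm{OPT}$. By Lemma 2,

$$
\mathrm{OPT}-tg-qR\;\le\; c^Tx-qR\;\le\;\widehat{\mathrm{OPT}}\;\le\; b^Ty+qR\;\le\;\mathrm{OPT}+tg+qR .
$$

Since $tg+qR=q\Delta$, the theorem follows. ∎

### 3.2 Examples

The constants (4) are valid for any $\varepsilon>0$ and $x^\circ,y^\circ\geq 0$ that satisfy (3). We compute them for two colorings that are not stable.

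**Example 3.** For $0<a\le1$ and $0<q\le a/2$, maximize $x_1+x_2$ subject to $ax_1+(a+q)x_2\le1$ and $x\ge0$. Giving both columns one color is $q$-stable. Take

$$
x^*=(1/a,0),\qquad y^*=1/a,\qquad \varepsilon=1,\qquad x^\circ=0,\qquad y^\circ=2/a .
$$

With $R=g=2/a$, we get $q_0=a/2$ and $\Delta\le 6/a^2$, independently of $q$. The true error is

$$
\mathrm{OPT}-\widehat{\mathrm{OPT}}=\frac1a-\frac{2}{2a+q}=\frac{q}{a(2a+q)}\ge\frac{2q}{5a^2}.
$$

Thus the bound $q\Delta$ is tight within a factor of $15$ on the whole family.

**Example 4.** The LP used as an illustration in [2] is

$$
A=\begin{pmatrix}4&8&2\\6&5&1\\7&4&2\\3&1&22\\2&3&21\end{pmatrix},\qquad
b=\begin{pmatrix}20\\20\\21\\50\\51\end{pmatrix},\qquad
c=\begin{pmatrix}9\\10\\50\end{pmatrix}.
$$

The row colors $\{1,2,3\},\{4,5\}$ and the column colors $\{1,2\},\{3\}$ form a $1$-stable coloring. An optimal pair is $x^*=(63,281,340)/159$ and $y^*=(245,0,0,458,254)/318$. Condition (3) holds with $\varepsilon=5$, $x^\circ=(0,1,2)$ and $y^\circ=(1,0,1,3,0)$. We may take $R=5$, so $q_0=1$ and the guarantee covers this coloring. Here the bound is loose: $\Delta=86$, while the true error is about $2$.

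### 3.3 Very Small $q$

Theorem 1 allows $q_0$ to depend on the LP in an arbitrary way. This freedom leads to a second proof, which uses neither duality nor the hypothesis of the theorem.

**Theorem 5.** *For all $A,b,c$ there is a $q_0>0$ such that every $q$-stable coloring with $q\le q_0$ is stable and satisfies $\widehat{\mathrm{OPT}}=\mathrm{OPT}$.*

*Proof.* There are finitely many colorings, so the left-hand sides in (1) and (2) take finitely many values. Choose $q_0>0$ below all the nonzero ones. Then a $q$-stable coloring with $q\le q_0$ is stable, and Lemma 2(a) with $q=0$ gives $\widehat{\mathrm{OPT}}\ge\mathrm{OPT}$.

Conversely, let $\hat x$ be feasible for the reduced LP, and set $x_j=\hat x_s/\sqrt{|Q_s|}\geq 0$ for $j\in Q_s$. Then $c^Tx=\hat c^T\hat x$. For $i\in P_r$, stability gives $A(i,Q_s)=A(P_r,Q_s)/|P_r|$ and $b_i=b(P_r)/|P_r|$. Therefore

$$
(Ax)_i=\frac{(\hat A\hat x)_r}{\sqrt{|P_r|}}\le\frac{\hat b_r}{\sqrt{|P_r|}}=b_i ,
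$$

which proves $\mathrm{OPT}\ge\widehat{\mathrm{OPT}}$. ∎

Apart from the choice of $q_0$, this is the theorem of Grohe et al. [1] on stable colorings. It implies Theorem 1 with $\Delta=0$, but it says nothing about colorings that are not stable, such as those in Examples 3 and 4. For this reason we regard Sec. 3.1 as the main proof.

**Discussion.** Averaging a solution over its colors goes back to [1, 3], and the map $x\mapsto\hat x$ and the error estimate in Lemma 2 correspond to those in [2]. Mixing a solution with a strictly feasible point is a classical device; see Robinson [5]. The link between strict primal and dual feasibility and the stability of an LP is also classical [6, 4]. Zipkin [9] used duality to bound the loss from aggregating variables.

What we add is the way these ideas are combined: we create the slack *before* merging, and we bound the reduced optimum from above by merging a dual solution. The argument in [2] applies its Lipschitz estimate to the reduced LP and uses an optimal solution of that LP. It therefore needs the reduced LP to be well behaved, with bounds that are uniform over the colorings. Sec. 3.1 needs no prior information about the reduced LP, not even that it is feasible or bounded.

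## 4 Conclusion

We have derived the approximation guarantee for quasi-stable colorings of LPs from one averaging inequality and duality. The constants come from two feasible pairs of the original LP, one optimal and one strictly feasible. They do not depend on the coloring, and they apply to colorings that are not stable.
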